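\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[Non-heat conductive Navier-Stokes in 1D: a short proof]{A short proof of global well-posedness for the 1D compressible Navier-Stokes equations without heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of J.~Li (Nonlinearity, \textbf{33} (2020), 2181--2210) on the global existence and uniqueness of strong solutions, with large data and vacuum, to the 1D compressible Navier-Stokes equations without heat conduction. An integrating factor in the equation for the internal energy gives a space-time $L^2$ bound on the effective viscous flux, and the main estimate then follows from the Gronwall inequality. The estimates involve no spatial derivative of the density or the pressure, and they hold exactly for a finite system of ordinary differential equations. No local existence theory for partial differential equations is therefore needed. The same proof gives existence and uniqueness when the initial density is only integrable and the initial pressure is only bounded.
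\end{abstract}

\maketitle

\section{Introduction}

\subsection{The compressible Navier-Stokes equations without heat conduction}
The density $\rho$, velocity $u$, and pressure $p$ of a viscous ideal gas which moves in one dimension and conducts no heat satisfy
\begin{align*}
\rho_t+(\rho u)_x&=0,\\
\rho(u_t+uu_x)-\mu u_{xx}+p_x&=0,\\
p_t+up_x+\gamma u_xp&=\mu(\gamma-1)(u_x)^2,
\end{align*}
with constants $\mu>0$ and $\gamma>1$.

For a heat conductive gas away from vacuum, global well-posedness with large data goes back to Kazhikhov--Shelukhin \cite{KS}; see also Antontsev--Kazhikhov--Monakhov \cite{AKM}. Discretization in space is a classical way of constructing solutions. It was used by Hoff \cite{Hoff} for isentropic flows, and by Amosov--Zlotnik \cite{AZ}, Chen--Hoff--Trivisa \cite{CHT}, and, in finite element form, Jenssen--Karper \cite{JK} for heat conductive ones. The case of constant positive conductivity with vacuum was settled by Li \cite{LiHeat}.

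Without heat conduction, Li--Xin \cite{LiXin} solved the Cauchy problem with far field vacuum, and Li \cite{Li} solved the initial-boundary value problem for any bounded nonnegative density; see Li--Li \cite{LiLi} for planar magnetohydrodynamics. Starting from Li's solutions, Bresch--Burtea--Gonin-Joubert--Lagouti\`ere \cite{BBGL} constructed periodic solutions with discontinuous density and temperature, away from vacuum. In a similar class, Gonin-Joubert \cite{GJ} gave another proof of stability and justified the limit of vanishing conductivity.

Our purpose is to simplify the proof of the theorem of \cite{Li}. The original proof builds local $H^1$ solutions with positive density by a long contraction argument, continues them by means of $H^1$ estimates on all the unknowns, and then passes to the vacuum limit. We replace this by a single limit of ordinary differential equations, and we read off the $H^1$ regularity afterwards from a linear equation. No existence theorem for partial differential equations is used, not even a linear one.

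\subsection{The Lagrangian formulation and main result}
We use the coordinates of \cite{LiXin,Li}. Let $\eta(y,t)$ be the position at time $t$ of the particle starting from $y\in(0,L)$. Put $J=\eta_y$, $v=u(\eta,t)$, and $\pi=p(\eta,t)$. The density equals $\varrho_0/J$, where $\varrho_0$ is its initial value, and the equations become
\begin{align}
J_t&=v_y,\label{EQJ}\\
\varrho_0v_t-\mu\left(\frac{v_y}{J}\right)_y+\pi_y&=0,\label{EQv}\\
\pi_t+\gamma\frac{v_y}{J}\pi&=\mu(\gamma-1)\left(\frac{v_y}{J}\right)^2.\label{EQpi}
\end{align}
They are supplemented with
\begin{equation}\label{IBC}
v|_{y=0,L}=0,\qquad (J,\varrho_0v,\pi)|_{t=0}=(1,\varrho_0v_0,\pi_0).
\end{equation}
Function spaces are taken over $(0,L)$ unless otherwise indicated, $\|\cdot\|_r$ is the norm of $L^r$, and $Q_T=(0,L)\times(0,T)$. Equations \eqref{EQJ} and \eqref{EQpi} are understood almost everywhere, and \eqref{EQv} in the sense of distributions.

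\begin{theorem}\label{thm}
(i) Let $0\le\varrho_0\in L^1$, $0\le\pi_0\in L^\infty$, and $v_0\in H_0^1$. Then problem \eqref{EQJ}--\eqref{IBC} has exactly one global solution such that, for every finite $T>0$,
\begin{equation}\label{class}
\begin{gathered}
J>0,\quad\pi\ge0,\quad J,\,J^{-1},\,\pi\in L^\infty(Q_T),\\
J_t\in L^\infty(0,T;L^2),\quad \pi_t\in L^1(0,T;L^2),\quad v\in L^\infty(0,T;H_0^1),\\
\sqrt{\varrho_0}v_t\in L^2(0,T;L^2),\quad\sqrt t\,v_t\in L^2(0,T;H^1).
\end{gathered}
\end{equation}

(ii) If also $\varrho_0\in L^\infty$ and $\pi_0\in H^1$, then this solution satisfies
\begin{equation}\label{strong}
\begin{gathered}
J,\pi\in C([0,T];H^1),\quad J_t\in L^2(0,T;H^1),\quad\pi_t\in L^{\frac43}(0,T;H^1),\\
\varrho_0v\in C([0,T];L^2),\quad v\in L^2(0,T;H^2).
\end{gathered}
\end{equation}
\end{theorem}

In the class \eqref{class}, the functions $J$, $\pi$, and $\sqrt{\varrho_0}v$ are absolutely continuous from $[0,T]$ to $L^2$, which gives a meaning to the initial conditions. In particular, $\varrho_0v\in C([0,T];L^2)$ whenever $\varrho_0$ is bounded. In case (ii), equation \eqref{EQv} also holds almost everywhere.

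\begin{remark}
Properties \eqref{class} and \eqref{strong} together are equivalent to the list in \cite[Theorem 1.1]{Li}, so that theorem is contained in Theorem \ref{thm}. Its statement in the arXiv version asks only for $\pi_0\in L^\infty$. However, its conclusion $\pi\in C([0,T];H^1)$ forces $\pi_0\in H^1$, and this is the hypothesis used in its proof. Part (i) gives existence and uniqueness also for pressures which are merely bounded.
\end{remark}

Replacing $(y,\varrho_0,v,\pi)$ by $(y/L,L^2\varrho_0/\mu,v/L,\pi/\mu)$, we assume from now on that $\mu=L=1$, and we write $\int f$ for $\int_0^1f\,dy$. Set
\[
q:=J\pi,\qquad G:=\frac{v_y}{J}-\pi=\frac{v_y-q}{J}.
\]
Thus $q/(\gamma-1)$ is the internal energy per unit of $y$, and $G$ is the effective viscous flux. By the product rule in $t$, system \eqref{EQJ}--\eqref{EQpi} is equivalent to
\begin{gather}
J_t=v_y=JG+q,\qquad q_t=(\gamma-1)Gv_y,\label{ODE}\\
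\varrho_0v_t=G_y.\label{MOM}
\end{gather}
The proof rests on the fact that, for given $G$, equations \eqref{ODE} are \emph{linear} in $(J,q)$:
\begin{equation}\label{LIN}
U_t=A(G)U,\qquad U:=\begin{pmatrix}J\\ q\end{pmatrix},\quad
A(G):=\begin{pmatrix}G&1\\(\gamma-1)G^2&(\gamma-1)G\end{pmatrix}.
\end{equation}
Removing the diagonal of $A(G)$ by integrating factors, with $\psi:=\int_0^tG\,ds$, we get
\begin{equation}\label{KEY}
\big(e^{-\psi}J\big)_t=e^{-\psi}q,\qquad
\big(e^{-(\gamma-1)\psi}q\big)_t=(\gamma-1)e^{-(\gamma-1)\psi}JG^2.
\end{equation}
Mass and energy control $\|\psi\|_\infty$ and $\int q$. The second identity therefore bounds the space-time integral of $JG^2$, which is just what is needed to close the energy estimate for $G$. The upper bounds and the regularity of $(J,q)$ then come from \eqref{LIN}.

\begin{remark}
Several ingredients are taken from earlier work, although all are proved below. The bound on $\psi$, by its oscillation and its mean against $J$, and the first identity in \eqref{KEY} are the device of Kazhikhov and Shelukhin \cite{KS,AKM}. The evolution equation for $G$, its two energy estimates, and the $L^2$ method for uniqueness follow \cite{LiXin,Li}. The discretization is of the kind used in \cite{Hoff,AZ,CHT,JK}. Passing to the limit through the strong convergence of $G$ is the central idea of \cite{BBGL}. What we believe to be new is the use of \eqref{LIN} and of the second identity in \eqref{KEY}, which makes all the estimates depend on $\varrho_0$ only through the total mass.
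\end{remark}

\section{Local and global well-posedness: the finite-dimensional system}\label{SecODE}

For $n\ge1$, divide $(0,1)$ into $2^n$ equal cells. Let $S_n$ be the space of functions which are constant on each cell, let $P_n$ be the projection onto $S_n$ given by cell averages, and let
\[
V_n:=\{\phi\in H_0^1:\ \phi'\in S_n\}.
\]
The spaces $V_n$ increase with $n$, and their union is dense in $H_0^1$. Put $\varrho_n:=\varrho_0+\frac1n$, and define $v_{0n}\in V_n$ by $v_{0n}'=P_nv_0'$.

We look for $(J,q,v)(t)\in S_n\times S_n\times V_n$ with $J>0$. Then $G=(v_y-q)/J$ also lies in $S_n$, so we can impose \eqref{ODE} \emph{exactly}. Only \eqref{MOM} is approximated, by
\begin{equation}\label{GAL}
\int\varrho_nv_t\phi=-\int G\phi',\qquad\forall\phi\in V_n.
\end{equation}
Since $\varrho_n>0$, this relation determines $v_t\in V_n$ as a linear function of $G$. Hence \eqref{ODE} and \eqref{GAL} form a finite system of ordinary differential equations, smooth on the open set $\{J>0\}$. It has a unique smooth solution with
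\[
(J,q,v)|_{t=0}=(1,P_n\pi_0,v_{0n})
\]
on a maximal interval $[0,T_n)$, and this solution satisfies \eqref{LIN} and \eqref{KEY}.

Fix $T\in(0,\infty)$. In this section $t$ ranges over $I:=[0,\min\{T,T_n\})$, and $C$ stands for positive constants depending only on $\gamma$, $\|\varrho_0\|_1$, $\|\pi_0\|_\infty$, $\|v_0'\|_2$, and $T$. We write
\[
Y(t):=\int JG^2,\qquad D(t):=\|\sqrt{\varrho_n}v_t\|_2.
\]

The conservation laws come first.

\begin{proposition}\label{PropBasic}
On $I$ one has
\[
q\ge0,\qquad\int J=1,\qquad\int\varrho_nv^2+\int q\le C.
\]
\end{proposition}

\begin{proof}
As $J>0$ and $P_n\pi_0\ge0$, the second identity in \eqref{KEY} gives $q\ge0$. Next, $\frac{d}{dt}\int J=\int v_y=0$. Finally, \eqref{ODE} and \eqref{GAL} with $\phi=v$ give
\[
\frac{d}{dt}\int\left(\frac{\varrho_nv^2}{2}+\frac{q}{\gamma-1}\right)=-\int Gv_y+\int Gv_y=0.
\]
The initial energy is at most $C$, because $\|v_{0n}\|_\infty\le\|v_0'\|_2$.
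\end{proof}

The momentum equation controls the oscillations of $G$ and $\psi$. For $F\in S_n$, let $\Var F$ be the total variation of $F$, that is, the sum of the absolute values of its jumps.

\begin{proposition}\label{PropPsi}
On $I$ one has
\[
\|G\|_\infty+\Var G\le C(1+D),\qquad\|\psi\|_\infty\le C,\qquad J\ge C^{-1}.
\]
\end{proposition}

\begin{proof}
Suppose that $F\in S_n$ and $w\in V_n$ satisfy
\begin{equation}\label{pair}
\int\varrho_nw\phi=-\int F\phi',\qquad\forall\phi\in V_n.
\end{equation}
Choose $\phi$ equal, at each interior node, to the sign of the jump of $F$ there. Then $|\phi|\le1$ and the right-hand side equals $\Var F$, so
\[
\Var F\le\|\varrho_nw\|_1\le C\|\sqrt{\varrho_n}w\|_2.
\]
Since $J\,dy$ is a probability measure, $|F-\int JF|\le\Var F$. Hence
\begin{equation}\label{osc}
\|F\|_\infty+\Var F\le\left|\int JF\right|+C\|\sqrt{\varrho_n}w\|_2.
\end{equation}

By \eqref{GAL}, we may take $(F,w)=(G,v_t)$. The mean $\int JG=\int(v_y-q)=-\int q$ is bounded by Proposition \ref{PropBasic}, and the first estimate follows.

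Integrating \eqref{GAL} in time shows that $(F,w)=(\psi,v-v_{0n})$ also satisfies \eqref{pair}. Using this with $\phi=v$, we find
\[
\frac{d}{dt}\int J\psi=\int JG+\int v_y\psi=-\int q-\int\varrho_n(v-v_{0n})v.
\]
The right-hand side is bounded by Proposition \ref{PropBasic}, and $\psi|_{t=0}=0$. Thus $|\int J\psi|\le C$, and \eqref{osc} gives $\|\psi\|_\infty\le C$. Lastly, the first identity in \eqref{KEY} and $q\ge0$ give $J\ge e^\psi\ge C^{-1}$.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{PropG}
The flux satisfies
\[
\sup_I\|G\|_2^2+\int_I\left(D^2+\|G\|_\infty^2\right)dt\le C.
\]
\end{proposition}

\begin{proof}
Integrate the second identity in \eqref{KEY} over $(0,1)\times(0,t)$. Since $\psi$ is bounded and $q\ge0$, we obtain
\begin{equation}\label{intY}
\int_0^tY\,ds\le C\int q(\cdot,t)\le C.
\end{equation}
Differentiating $v_y=JG+q$ in time and using \eqref{ODE} gives
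\begin{equation}\label{EQG}
v_{yt}=JG_t+\gamma v_yG.
\end{equation}
Multiply this by $2G$ and integrate in $y$. We have $\int Gv_{yt}=-D^2$, by \eqref{GAL} with $\phi=v_t$, and $Y'=2\int JGG_t+\int v_yG^2$. Therefore
\[
Y'+2D^2=-(2\gamma-1)\int v_yG^2.
\]
Now $-v_y=-JG-q\le J\|G\|_\infty$. By Proposition \ref{PropPsi} and the Young inequality,
\[
Y'+2D^2\le(2\gamma-1)\|G\|_\infty Y\le C(1+D)Y\le D^2+C(1+Y)Y.
\]
By \eqref{intY}, the time integral of the coefficient $C(1+Y)$ is bounded. The Gronwall inequality thus yields
\[
Y(t)+\int_0^tD^2ds\le CY(0)=C\|P_n(v_0'-\pi_0)\|_2^2\le C.
\]
It remains to recall that $J\ge C^{-1}$ and $\|G\|_\infty\le C(1+D)$.
\end{proof}

\begin{corollary}\label{CorGlobal}
The solution is global, that is, $T_n=\infty$, and on $I$ one has
\[
\|J\|_\infty+\|q\|_\infty+\|v_y\|_2\le C.
\]
\end{corollary}

\begin{proof}
Since $|A(G)|\le C(1+\|G\|_\infty^2)$, Proposition \ref{PropG} and the Gronwall inequality applied to \eqref{LIN} bound $J$ and $q$ pointwise. Then $v_y=JG+q$ is bounded in $L^2$. If $T_n$ were finite, we could take $T=T_n$. These bounds and $J\ge C^{-1}$ would then keep the solution in a compact subset of $\{J>0\}$, contrary to the maximality of $T_n$.
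\end{proof}

The last estimate provides both the bound on $\sqrt t\,v_t$ and the compactness of $G$.

\begin{proposition}\label{PropWei}
The time derivatives satisfy
\[
\sup_I\,tD^2+\int_0^Tt\left(\|G_t\|_2^2+\|v_{yt}\|_2^2\right)dt\le C.
\]
\end{proposition}

\begin{proof}
Differentiate \eqref{GAL} in time, take $\phi=v_t$, and use \eqref{EQG}. Since $\|v_y\|_2\le C$ and $J\ge C^{-1}$, we get
\[
\frac12(D^2)'+\int JG_t^2=-\gamma\int v_yGG_t\le\frac12\int JG_t^2+C\|G\|_\infty^2.
\]
Hence
\[
(tD^2)'+t\int JG_t^2\le D^2+C\|G\|_\infty^2.
\]
Integration in time and Proposition \ref{PropG} give the bounds on $D$ and $G_t$. The bound on $v_{yt}$ follows, because $\|v_{yt}\|_2\le C(\|G_t\|_2+\|G\|_\infty)$ by \eqref{EQG} and Corollary \ref{CorGlobal}.
\end{proof}

\section{Global well-posedness: the original system}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
It is enough to work on an arbitrary finite interval $(0,T)$, since uniqueness makes the solutions on different intervals agree.

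\medskip
\textbf{Existence.} Denote by $(J_n,q_n,v_n)$ the solution of Section \ref{SecODE}, and by $G_n$ its flux. For $0<\tau\le s\le t<T$, Propositions \ref{PropPsi} and \ref{PropWei} give
\[
\|G_n(t)\|_\infty+\Var G_n(t)\le\frac{C}{\sqrt\tau},\qquad
\|G_n(t)-G_n(s)\|_2\le C\sqrt{\frac{t-s}{\tau}}.
\]
By Helly's selection theorem, a uniformly bounded set of functions with uniformly bounded variation is precompact in $L^2$. The Arzel\`a--Ascoli theorem and a diagonal argument in $\tau$ then give a subsequence for which $G_n(t)$ converges in $L^2$ for every $t\in(0,T)$. Call the limit $G$. As $\|G_n(t)\|_2\le C$, dominated convergence yields
\begin{equation}\label{SC}
G_n\to G\quad\text{strongly in }L^2(Q_T).
\end{equation}

Weak convergence suffices for the other unknowns. By \eqref{ODE} and Corollary \ref{CorGlobal}, we have $\|\partial_tJ_n\|_2\le C$ and $\|\partial_tq_n\|_2\le C\|G_n\|_\infty$. Moreover $\varrho_0\le\varrho_n$, and multiplication by $\sqrt{\varrho_0}$ is bounded from $H^1$ to $L^2$. Hence, by Proposition \ref{PropG} and Corollary \ref{CorGlobal}, a further subsequence satisfies
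\begin{equation}\label{WC}
\begin{aligned}
v_n&\overset{*}{\rightharpoonup}v&&\text{in }L^\infty(0,T;H_0^1),\\
(J_n,q_n,\sqrt{\varrho_0}v_n)&\rightharpoonup(J,q,\sqrt{\varrho_0}v)&&\text{in }H^1(0,T;L^2).
\end{aligned}
\end{equation}
The bounds of Section \ref{SecODE} persist under weak limits, so that
\[
C^{-1}\le J\le C,\qquad0\le q\le C,\qquad\sqrt t\,v_t\in L^2(0,T;H^1).
\]
The trace at $t=0$ is weakly continuous on $H^1(0,T;L^2)$, while $P_n\pi_0\to\pi_0$ in $L^2$ and $v_{0n}\to v_0$ in $H^1$. Thus $(J,q,\sqrt{\varrho_0}v)|_{t=0}=(1,\pi_0,\sqrt{\varrho_0}v_0)$.

The only nonlinear terms in \eqref{ODE} are $J_nG_n$ and $G_n\partial_yv_n$. By \eqref{SC} and \eqref{WC}, they converge weakly in $L^1(Q_T)$ to $JG$ and $Gv_y$, so the limit satisfies \eqref{ODE}. In \eqref{GAL}, the added mass disappears, because
\[
\left\|\tfrac1n\partial_tv_n\right\|_{L^2(Q_T)}\le\tfrac{1}{\sqrt n}\|\sqrt{\varrho_n}\,\partial_tv_n\|_{L^2(Q_T)}\to0.
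\]
For fixed $\phi\in V_k$, we may therefore pass to the limit in \eqref{GAL}, weakly in $L^2(0,T)$, and get $\int\varrho_0v_t\phi=-\int G\phi'$ for almost every $t$. Since $\bigcup_kV_k$ is dense in $H_0^1$, this proves \eqref{MOM}. Finally, put $\pi:=q/J$. Then $\pi_t=(q_t-\pi v_y)/J\in L^2(Q_T)$, and $(J,v,\pi)$ solves \eqref{EQJ}--\eqref{IBC} in the class \eqref{class}.

\medskip
\textbf{Uniqueness.} Any solution in the class \eqref{class} has $G\in L^\infty(0,T;L^2)$ and $G_y=\varrho_0v_t\in L^2(0,T;L^1)$, and hence $G\in L^2(0,T;L^\infty)$. Take two solutions with the same data, indexed by $1$ and $2$. Write $\delta f=f_1-f_2$ and
\[
a:=1+\|G_1\|_\infty+\|G_2\|_\infty\in L^2(0,T).
\]
In this step the constants may depend on the two solutions. By \eqref{LIN},
\[
|\delta U_t|=\big|A(G_1)\delta U+\big(A(G_1)-A(G_2)\big)U_2\big|\le Ca^2|\delta U|+Ca|\delta G|.
\]
Test $\varrho_0\delta v_t=\delta G_y$ with $\delta v$, and use $\delta v_y=J_1\delta G+G_2\delta J+\delta q$. With $c>0$ a lower bound of $J_1$, this gives
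\[
\frac12\frac{d}{dt}\|\sqrt{\varrho_0}\,\delta v\|_2^2=-\int\delta G\,\delta v_y\le-c\|\delta G\|_2^2+Ca\|\delta G\|_2\|\delta U\|_2.
\]
The function $Z:=\|\sqrt{\varrho_0}\,\delta v\|_2^2+\|\delta U\|_2^2$ is absolutely continuous on $[0,T]$, and the last two inequalities show that
\[
Z'\le-2c\|\delta G\|_2^2+Ca\|\delta G\|_2\|\delta U\|_2+Ca^2\|\delta U\|_2^2\le Ca^2Z.
\]
The initial value of $\sqrt{\varrho_0}\,\delta v$ vanishes on $\{\varrho_0>0\}$ by \eqref{IBC}, and trivially on $\{\varrho_0=0\}$. Thus $Z(0)=0$, and $Z\equiv0$ by the Gronwall inequality. It follows that $J_1=J_2$ and $\pi_1=\pi_2$. Then $\delta v_y=\delta J_t=0$, and the boundary condition gives $v_1=v_2$. Part (i) is proved.

\medskip
\textbf{Regularity.} Let $\varrho_0\in L^\infty$ and $\pi_0\in H^1$. We have already noted that $\varrho_0v\in C([0,T];L^2)$. Now $G_y=\varrho_0v_t\in L^2(Q_T)$, so $G\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The inequality $\|G\|_\infty^2\le\|G\|_2^2+2\|G\|_2\|G_y\|_2$ gives
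\[
\|G^2\|_{H^1}\le2\|G\|_\infty\|G\|_{H^1}\le C\|G\|_2^{\frac12}\|G\|_{H^1}^{\frac32}.
\]
Therefore the entries of $A(G)$ belong to $L^{\frac43}(0,T;H^1)$.

If $X$ is a Banach space, $U_0\in X$, and $B\in L^1(0,T;\mathcal L(X))$, then the equation $U(t)=U_0+\int_0^tBU\,ds$ has exactly one solution in $C([0,T];X)$. Indeed, the $k$-th power of the integral operator has norm at most $\|B\|_{L^1}^k/k!$. Multiplication by an $H^1$ function is bounded on both $H^1$ and $L^2$. So this fact applies to \eqref{LIN}, with $U_0=(1,\pi_0)$, both for $X=H^1\times H^1$ and for $X=L^2\times L^2$. Existence in the first space and uniqueness in the second give $J,q\in C([0,T];H^1)$.

Since $H^1$ is a Banach algebra, \eqref{LIN} now yields
\[
v_y=J_t=GJ+q\in L^2(0,T;H^1),\qquad q_t\in L^{\frac43}(0,T;H^1).
\]
In particular, $v\in L^2(0,T;H^2)$. As $J\ge C^{-1}$, we also have $J^{-1}\in C([0,T];H^1)$, whence
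\[
\pi=\frac qJ\in C([0,T];H^1),\qquad\pi_t=\frac{q_t-\pi J_t}{J}\in L^{\frac43}(0,T;H^1).
\]
This establishes \eqref{strong} and proves part (ii).
\end{proof}

\end{document}
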